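\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\title[Coalescing Markov processes]{Balls--in--boxes duality for totally positive kernels and coalescing Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

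\begin{abstract}
We determine the range of validity of the balls--in--boxes duality of Evans and Zhou. For a possibly time-inhomogeneous Hunt process on a Borel subset of the line, it holds if and only if no jump passes over a state, and the dual particles are then automatically independent until they meet. The duality also extends to all totally positive kernels, which may have unbounded jumps, and no further extension is compatible with composition of kernels. We apply it to coalescing walks with Poisson immigration.
\end{abstract}

\maketitle

\section{Introduction}

Place $m$ particles at points $x_1\le\dots\le x_m$ of a set $E\subseteq[-\infty,\infty]$. Let them follow independent copies of a Markov process $Z$, except that particles which arrive at the same place travel together from then on. Write $\XX=(X_1,\dots,X_m)$ for their positions. The particles are the ``balls'', and the intervals between fixed ``walls'' $y_1\le\dots\le y_n$ are the ``boxes''. One may instead hold the balls still and let the walls move as a second coalescing system $\YY$. Evans and Zhou \cite[Theorem 2.1]{EZ04} proved that the arrays
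\begin{equation}\label{EZ}
\bigl(1\{X_i(t)\in[y_j,y_{j+1}]\}\bigr)
\quad\text{and}\quad
\bigl(1\{x_i\in[Y_j(t),Y_{j+1}(t)]\}\bigr)
\end{equation}
have the same law when $Z$ is a continuous time nearest neighbour random walk on $\bZ$ and the walls perform the walk with opposite steps on $\bZ+\frac12$. They also gave the Brownian version, and pointed out that their proof depends on the jumps being to nearest neighbours. Our aim is to find all the processes for which such an identity holds.

For one ball and one wall this is the duality of Siegmund \cite{Si76}, which was realized pathwise in \cite{CS85}. For many balls and walls, the point is that the walls should again be independent until they meet. In the Brownian case this goes back to \cite{Ar79}; see also \cite{TW98}. Graphical constructions give it for birth and death chains \cite{As18} and for inhomogeneous walks on a checkerboard lattice \cite{Sn26b}. Riabov \cite{Ri19} constructs dual flows under quantitative hypotheses on the one-, two- and three-point motions, and identifies the dual of an Arratia flow with drift. Bell \cite{Be18} identifies the dual of coalescing diffusions on the circle with time-dependent coefficients, when the drift, the diffusivity and the spatial derivative of the diffusivity are Lipschitz in space.

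A related line of work starts from the formula of Karlin and McGregor \cite{KM59}. Warren \cite{Wa07} deduced from it a determinant for the distribution function of coalescing Brownian motion. This was extended to diffusions in \cite{AOW19}, to birth and death chains in \cite{As18}, and to general skip-free processes in \cite{Sn26a}, using \cite{SU26}. If both a process and its Siegmund dual are known beforehand to be skip-free and strong Markov, the duality is within easy reach of these formulas.

We make no assumption about the dual. Let $Z$ be any Hunt process on a Borel set $E$, homogeneous in time or not. We show that $\XX$ has a balls--in--boxes dual if and only if no jump of $Z$ passes over a point of $E$ (Theorem \ref{Th:iff}). Otherwise the duality fails for three balls and one box, whatever law is proposed for the box. When the condition holds, the walls, in a natural coordinate, are always independent Markov processes that coalesce on meeting (Theorem \ref{Th:dual}), and they can be taken to be Feller if $Z$ is time-homogeneous (Theorem \ref{Th:Feller}). This covers every continuous strong Markov process on the line. No generator, transition density or ellipticity is required.

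Long jumps are therefore impossible for particles that are literally independent until they meet. They become possible if we retain only the Karlin--McGregor formula, which is what remains of that independence when the system is observed at discrete times. We show that every totally positive kernel has a unique coalescing system obeying this formula, and that its dual is the corresponding system for the Siegmund dual kernel (Theorem \ref{Th:TP}). Walks with geometric, exponential or logistic steps are examples. This class is the largest possible: a rule for coupling particles that respects composition of kernels, has a dual, and covers nearest neighbour steps must be ours, and it cannot cover a single matrix that is not totally positive (Theorem \ref{Th:rigid}).

We use two outside tools. One is the factorization and approximation of totally positive matrices due to Whitney and Loewner \cite{Wh52,Loe55}, whose connection with inhomogeneous birth and death processes is in \cite{FS79}. The other is a non-crossing criterion of Lowther \cite{Lo09}.

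Section \ref{tp} treats totally positive kernels and proves that the class cannot be enlarged. Section \ref{hunt} treats Hunt processes. In Section \ref{poi} we specialize to random walks with long jumps and add Poisson immigration.

\section{Coalescing totally positive chains}\label{tp}

A \emph{state space} is a non-empty Borel subset of $\bar\bR:=[-\infty,\infty]$. A matrix is \emph{totally positive} (TP) if all its minors are non-negative, and \emph{strictly TP} if they are all positive. A Markov kernel $P$ from one state space to another is TP if $\det(P(x_a,B_b))_{a,b=1}^k\ge0$ for all $k$, all points $x_1<\dots<x_k$ and all intervals $B_1<\dots<B_k$. It is TP$_2$ if this holds for $k=2$.

Independent random variables $\xi_1,\dots,\xi_m$ satisfy
\begin{equation}\label{KM}
\bE\Bigl[\det\bigl(g_b(\xi_{i_a})\bigr)_{a,b=1}^k\Bigr]
=\det\bigl(\bE[g_b(\xi_{i_a})]\bigr)_{a,b=1}^k
\end{equation}
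for all $k$, all indices $i_1,\dots,i_k$ and all bounded measurable $g_1,\dots,g_k$. We call a random vector $\xi$ with entries in a totally ordered space a \emph{Karlin--McGregor (KM) vector} if it satisfies \eqref{KM} and $\xi_1\le\dots\le\xi_m$. For such a vector, taking indicators of intervals $B_1<\dots<B_k$ and $i_1<\dots<i_k$ gives
\begin{equation}\label{KM2}
\bP\{\xi_{i_1}\in B_1,\dots,\xi_{i_k}\in B_k\}
=\det\bigl(\bP\{\xi_{i_a}\in B_b\}\bigr).
\end{equation}

We will use the following closure properties without comment.
\begin{itemize}
\item Subvectors and non-decreasing measurable images of KM vectors are KM.
\item Weak limits in $\bar\bR^m$ of KM vectors are KM. Indeed, \eqref{KM} passes to the limit for continuous $g_b$, and extends by the monotone class theorem.
\item If $\xi$ is KM and, given $\xi$, the vector $\xi'$ is KM with marginals $P(\xi_i,\cdot)$, then $\xi'$ is KM. Indeed,
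$\bE[\det(g_b(\xi'_{i_a}))]=\bE[\det(Pg_b(\xi_{i_a}))]=\det(\bE[Pg_b(\xi_{i_a})])$.
\end{itemize}

We begin with finite sets. Put $[m]:=\{1,\dots,m\}$. The \emph{matrix} of a random map $\phi:[m]\to[n]$ is $(\bP\{\phi(i)=j\})$, and $\phi$ is KM if $(\phi(1),\dots,\phi(m))$ is. A composition of independent KM maps is KM. For non-decreasing $f:[m]\to[n]$, define $f^*:\{0,\dots,n\}\to\{0,\dots,m\}$ by
\[
f^*(j):=\#\{i:f(i)\le j\}.
\]
Then $f(i)\le j$ if and only if $i\le f^*(j)$, and so $(g\circ f)^*=f^*\circ g^*$.

Call a random non-decreasing map, and its matrix, \emph{elementary} if the map is deterministic except perhaps at one site, where it takes one of two adjacent values. An elementary map is KM, because its values are both independent and ordered. If $\phi$ is elementary then so is $\phi^*$: changing $f(i)$ from $j$ to $j+1$ lowers $f^*(j)$ by one and changes nothing else.

We need two classical facts \cite{Wh52,Loe55}; see also \cite{Pi10}.
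\begin{enumerate}
\item[(W1)] Every square TP matrix is a limit of strictly TP matrices.
\item[(W2)] Every non-singular TP matrix is a product of positive diagonal matrices and of matrices obtained from the identity by making one entry adjacent to the diagonal positive.
\end{enumerate}
If the matrix in (W1) is stochastic, we can make the approximating matrices stochastic by normalizing their rows.

\begin{Lem}\label{L:finite}
\begin{enumerate}[(a)]
\item The law of a KM map is determined by its matrix, and is a polynomial function of that matrix.
\item A strictly TP stochastic $m\times n$ matrix with $m\le n$ is a product of elementary matrices.
\item A stochastic matrix is the matrix of a KM map if and only if it is TP.
\item If $\phi$ is a KM map, then so is $\phi^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) This is the principle behind Warren's formula \cite{Wa07}. For non-decreasing $f$, let $I$ consist of the least elements of the non-empty fibres of $f$. By \eqref{KM2}, $\bP\{\phi=f\text{ on }I\}$ is a minor of the matrix of $\phi$. Any non-decreasing $g$ that agrees with $f$ on $I$ satisfies $g\ge f$. Hence $\bP\{\phi=f\}$ is a minor minus a sum of terms $\bP\{\phi=g\}$ with $g\ge f$ and $g\ne f$. Now use downward induction on $f$.

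(b) We can append a last row to a strictly TP matrix and keep it strictly TP, by choosing the new entries from left to right, each large enough. Deleting rows is left multiplication by the matrix of a deterministic non-decreasing map. So we may assume that the matrix $A$ is square. Write $A=B_1\cdots B_r$ as in (W2). Let $D_k$ be the diagonal matrix with diagonal $B_{k+1}\cdots B_r\mathbf 1$, so that $D_0=D_r$ is the identity. The matrices $D_{k-1}^{-1}B_kD_k$ are stochastic and have the same zero entries as the $B_k$. Hence they are elementary, and their product is $A$.

(c) and (d). The matrix of a KM map is TP by \eqref{KM2}. Conversely, let $A$ be stochastic and TP. By repeating its last row or appending zero columns, we obtain a square stochastic TP matrix $A'$ with $A=MA'M'$, where $M$ and $M'$ are matrices of deterministic non-decreasing maps. By (W1) and (b), $A$ is the limit of the matrices of maps $\phi_k$, each a composition of independent elementary maps. Each $\phi_k^*$ is also such a composition, so $\phi_k$ and $\phi_k^*$ are both KM. A subsequential limit in law $\phi$ has matrix $A$, and $\phi$ and $\phi^*$ are both KM. This proves (c), and (d) follows from (a).
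\end{proof}

On a general state space a wall is best described by the set of points to its left. A \emph{cut} of $E$ is a set $c\subseteq E$ that contains, with each of its points, all smaller points of $E$. Cuts are totally ordered by inclusion, and a box is a difference of two cuts. We give the set of cuts the $\sigma$-field generated by the sets $\{c:x\in c\}$. These sets form a $\pi$-system, so the law of a random cut $C$ is determined by the numbers $\bP\{x\in C\}$. For a finite measure $\rho$ on $E$ the function $c\mapsto\rho(c)$ is measurable, since by the Glivenko--Cantelli theorem it is a uniform limit of such functions with $\rho$ finitely supported.

Let $P$ be a TP kernel from $E$ to $E'$, and let $c$ be a cut of $E'$. The minor formed from $c$ and its complement shows that $P(x,c)$ is non-increasing in $x$. So, for $U$ uniform on $]0,1[$, the set $C:=\{x:P(x,c)>U\}$ is a random cut of $E$. Denote its law by $\hat P(c,\cdot)$. The kernel $\hat P$ is the Siegmund dual of $P$. For $x\in E$ and finite signed measures $\rho$,
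\begin{equation}\label{Sieg}
\bP\{x\in C\}=P(x,c),\qquad \bE[\rho(C)]=\rho P(c).
\end{equation}

\begin{Theo}\label{Th:TP}
Let $P$ be a TP kernel from $E$ to $E'$. Let $x_1\le\dots\le x_m$ be points of $E$ and $c_1\subseteq\dots\subseteq c_n$ cuts of $E'$.
\begin{enumerate}[(a)]
\item There is a KM vector $\xi$ with marginals $P(x_i,\cdot)$, and a KM vector $\CC$ with marginals $\hat P(c_j,\cdot)$. Their laws $P^{(m)}(\xx,\cdot)$ and $\hat P^{(n)}(\cc,\cdot)$ are unique.
\item The $m\times n$ arrays $(1\{\xi_i\in c_j\})$ and $(1\{x_i\in C_j\})$ have the same law.
\item $P^{(m)}$ and $\hat P^{(n)}$ are Markov kernels. If $R$ is a TP kernel from $E'$ to $E''$, then $PR$ is TP, and
\[
(PR)^{(m)}=P^{(m)}R^{(m)},\qquad \widehat{PR}^{(n)}=\hat R^{(n)}\hat P^{(n)}.
\]
\end{enumerate}
\end{Theo}

\begin{proof}
Uniqueness, and measurability in $\xx$ and $\cc$, follow by applying Lemma \ref{L:finite}(a) to non-decreasing images in finite sets. For cuts we use the images $c\mapsto\#(c\cap S)$ with $S\subseteq E$ finite.

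Choose non-decreasing maps $r_N:\bar\bR\to\bar\bR$ with finite range that converge pointwise to the identity. By Lemma \ref{L:finite}(c), there is a KM vector whose marginals are the images of the $P(x_i,\cdot)$ under $r_N$. Any subsequential weak limit serves as $\xi$.

Now fix $\cc$ and let $\xx$ vary. By uniqueness, the laws of the arrays $(1\{\xi_i\in c_j\})$ are consistent. These arrays are non-increasing in $i$ and non-decreasing in $j$, so each of their values has the form $(1\{x_i\in d_j\})$ for some cuts $d_1\subseteq\dots\subseteq d_n$ of $E$. We thus obtain a finitely additive probability on the cylinder sets of the space of nested $n$-tuples of cuts. This space is closed in $\{0,1\}^{E\times[n]}$, hence compact, and its cylinder sets are open and closed. The probability is therefore countably additive. It defines a random vector $\CC$ for which (b) holds for every $\xx$, and which in particular has marginals $\hat P(c_j,\cdot)$.

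To see that $\CC$ is KM, put $\phi(i):=1+\#\{j:\xi_i\notin c_j\}$. This is a KM map from $[m]$ to $[n+1]$, and $\phi^*(j)=\#\{i:\xi_i\in c_j\}$ for $j\in[n]$. By (b) and Lemma \ref{L:finite}(d), the vector $(\#\{i:x_i\in C_j\})_{j\in[n]}$ is KM. So $\CC$ satisfies \eqref{KM} for cylinder functions, and hence for all bounded measurable functions.

Finally, both products in (c) are laws of KM vectors. The first has marginals $PR(x_i,\cdot)$, so $PR$ is TP by \eqref{KM2}. The second has marginals $\widehat{PR}(c_j,\cdot)$ by \eqref{Sieg}. Uniqueness gives (c).
\end{proof}

If $x_i=x_{i+1}$, then $\xi_i\le\xi_{i+1}$ have the same law and so are equal. Thus a chain with transition kernels of the form $P^{(m)}$ is a coalescing system.

We next show that neither total positivity nor the KM property was a matter of choice. Let $\cK$ be a set of finite rectangular stochastic matrices that contains the elementary matrices and is closed under multiplication. A \emph{rule} on $\cK$ assigns to each $A\in\cK$ the law of a random map $\phi_A$ with matrix $A$, in such a way that $\phi_{AB}$ has the law of $\phi_B\circ\phi_A$ with independent factors. The rule \emph{has a dual} if for each $A$ there are random integers $\psi(j)$, with any joint law, such that $(1\{\phi_A(i)\le j\})$ and $(1\{i\le\psi(j)\})$ have the same law.

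\begin{Theo}\label{Th:rigid}
There is a rule on $\cK$ that has a dual if and only if every matrix in $\cK$ is TP. Such a rule is unique: each $\phi_A$ is the KM map with matrix $A$.
\end{Theo}

\begin{proof}
If every matrix in $\cK$ is TP, the KM maps form a rule with dual $\psi=\phi_A^*$. Conversely, take any rule that has a dual. Since $1\{i\le\psi(j)\}$ is non-increasing in $i$, each $\phi_A$ is non-decreasing. By Lemma \ref{L:finite}, it suffices to show that each $\phi_A$ is KM.

An elementary matrix determines the law of its map. By Lemma \ref{L:finite}(b), it follows that
\begin{equation}\label{strict}
\phi_B\text{ is KM if $B$ is strictly TP with no more rows than columns.}
\end{equation}

We use induction on the number $m$ of rows of $A$, the case $m=1$ being trivial. Let $A\in\cK$ be $m\times n$, and write $\phi=\phi_A$. Restricting $\phi$ to a proper subset of $[m]$ is composition with a deterministic map. So, by induction, \eqref{KM} holds for $k<m$. It remains to show that the alternating multilinear form
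\[
\Delta(g_1,\dots,g_m):=\bE\bigl[\det\bigl(g_b(\phi(a))\bigr)\bigr]-\det\bigl((Ag_b)(a)\bigr),
\qquad g_b\in\bR^n,
\]
vanishes. If some $g_b$ is constant, it does, by expansion along that column. Therefore, for a partition of $[n]$ into non-empty intervals $B_1<\dots<B_m$, we have $\Delta(1_{B_1},\dots,1_{B_m})=0$. That is,
\begin{equation}\label{part}
\det\bigl(A(a,B_b)\bigr)=\bP\{\phi(a)\in B_a\text{ for all }a\}\ge0.
\end{equation}

Suppose first that no partition makes \eqref{part} positive; this includes the case $n<m$. Then $\phi$ is almost surely not injective, so the first term of $\Delta$ vanishes. If $A$ had rank $m$, we could complete $A1_{[n]}=\mathbf 1$ to a basis of $\bR^m$ using vectors $A1_{[j]}$, and these $j$ would define a partition with non-zero determinant. So $A$ has rank less than $m$, and the second term vanishes too.

Suppose now that some partition makes \eqref{part} positive. Let $h:[n]\to[m]$ take the value $b$ on $B_b$, and let $M$ be its matrix. The map $h\circ\phi$ satisfies \eqref{KM} for $k<m$, and by \eqref{part} also for $k=m$. So $AM$ is TP and non-singular. Choose a strictly TP stochastic $m\times n$ matrix $S$. By the Cauchy--Binet formula, $AMS$ is strictly TP and $MS$ is TP. Applying (W1) to $MS$, we see that the set
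\[
\mathcal U:=\{R\text{ stochastic }n\times n:\ R\text{ and }AR\text{ are strictly TP}\}
\]
is non-empty. It is open in the affine space of matrices with unit row sums.

For $R\in\mathcal U$, both $\phi_R$ and $\phi_R\circ\phi$ are KM, by \eqref{strict}. Hence
\[
\bE\bigl[\det\bigl((Rg_b)(\phi(a))\bigr)\bigr]
=\bE\bigl[\det\bigl(g_b(\phi_R(\phi(a)))\bigr)\bigr]
=\det\bigl((ARg_b)(a)\bigr).
\]
Thus the polynomial $R\mapsto\Delta(Rg_1,\dots,Rg_m)$ vanishes on $\mathcal U$, and so on the whole affine space. Taking $R$ to be the identity finishes the proof.
\end{proof}

\begin{Rem}
Every stochastically monotone kernel is the kernel of some random non-decreasing map, and inverting that map gives a dual \cite{CS85}. What fails without total positivity is the possibility of choosing these maps compatibly with composition.
\end{Rem}

Balls and walls may also start at different times, which extends \cite[Proposition 3.4]{EZ04}. Let $(P_{s,t})$ be a transition function of TP kernels, in discrete or continuous time. Insert ball $i$ at $x_i$ at time $s_i$. Between insertions, let the balls present, listed in increasing order, move with the kernels $P^{(k)}_{s,t}$. Similarly, insert wall $j$ at $c_j$ at time $t_j$, and let the walls move backwards in time with the kernels $\hat P^{(k)}_{s,t}$. Write $X_i(u)$, $u\ge s_i$, and $C_j(u)$, $u\le t_j$, for the positions.

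\begin{Prop}\label{P:times}
The arrays $(1\{X_i(t_j)\in c_j\})$ and $(1\{x_i\in C_j(s_i)\})$, indexed by the pairs with $s_i\le t_j$, have the same law.
\end{Prop}

\begin{proof}
Take the two systems independent, and put $I_{ij}(u):=1\{X_i(v)\in C_j(v)\}$, where $v=(u\vee s_i)\wedge t_j$. As $u$ runs through the set of all the $s_i$ and $t_j$, the array $I(u)$ passes from the second array to the first. For consecutive times $u<u'$, condition on the balls up to time $u$ and on the walls down to time $u'$. The entries with $t_j\le u$ or $s_i\ge u'$ are then fixed, and agree in $I(u)$ and $I(u')$. The other entries have the same joint conditional law in both arrays, by Theorem \ref{Th:TP}(b) for $P_{u,u'}$.
\end{proof}

\section{Coalescing Hunt processes}\label{hunt}

By a \emph{Hunt process} on a state space $E$ we mean a family of $E$-valued processes $(Z(t))_{t\ge s}$, one for each starting time $s\ge0$ and starting point $Z(s)\in E$, with the following properties.
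\begin{itemize}
\item The paths are right-continuous, with left limits in $\bar\bR$.
\item The process is strong Markov in its right-continuous filtration, with a jointly Borel transition function $(P_{s,t})$.
\item The process is quasi-left-continuous: if stopping times $\sigma_k$ increase to $\sigma$, then $Z(\sigma_k)\to Z(\sigma)$ almost surely on $\{\sigma<\infty\}$.
\end{itemize}
Time-homogeneity is not assumed. Such a process has no fixed times of discontinuity, so two independent copies never jump together. Each of several independent copies remains strong Markov and quasi-left-continuous in the joint filtration, as one sees by conditioning on the other copies. In proofs we may assume that $E\subseteq[0,1]$.

Let $Z_1,\dots,Z_m$ be independent c\`adl\`ag processes started from $x_1\le\dots\le x_m$. Their \emph{coalescing system} is $X_i(t):=Z_{\ell_i(t)}(t)$, where the leaders $\ell_i$ are defined as follows. Each particle begins as its own leader. Whenever particles with different leaders occupy the same point, they all adopt the smallest of these leaders. Write $\tau_{ij}$ for the first meeting time of $Z_i$ and $Z_j$. We say that the processes are \emph{non-crossing} if almost surely $Z_i(t)<Z_j(t)$ for all $i<j$ and $t<\tau_{ij}$.

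\begin{Theo}\label{Th:iff}
For a Hunt process $Z$ on $E$ the following are equivalent. Each is required to hold for all starting times $s$ and all starting points.
\begin{enumerate}[(i)]
\item Almost surely, there is no $t$ for which a point of $E$ lies strictly between $Z(t-)$ and $Z(t)$.
\item Independent copies of $Z$ are non-crossing.
\item Every $P_{s,t}$ is TP.
\item Every $P_{s,t}$ is TP$_2$.
\item For all $t\ge s$ and cuts $c_1\subseteq\dots\subseteq c_n$ there are random cuts $C_1\subseteq\dots\subseteq C_n$ such that, for every $\xx$, the arrays $(1\{X_i(t)\in c_j\})$ and $(1\{x_i\in C_j\})$ have the same law.
\item For all $t\ge s$, all $x_1<x_2<x_3$ and every interval $B$, there is a random interval $B'$ such that $(1\{X_i(t)\in B\})_{i\le3}$ and $(1\{x_i\in B'\})_{i\le3}$ have the same law.
\end{enumerate}
When they hold, $\XX$ is Markov with transition kernels $P^{(m)}_{s,t}$, and $\CC$ in {\rm (v)} has law $\hat P^{(n)}_{s,t}(\cc,\cdot)$.
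\end{Theo}

As in \cite{Li23}, we call a process satisfying (i) \emph{skip-free}. The links between (i)--(iv) go back to \cite{KM59} and \cite{Lo09}. We need a form of the Karlin--McGregor argument that does not presuppose the strong Markov property, since we will apply it to the dual process too.

\begin{Lem}\label{L:KM}
Let $Z_1,\dots,Z_m$ be independent non-crossing c\`adl\`ag Markov processes in $[0,1]$ with a common transition function $(P_{s,t})$, whose state space may depend on time. Let $(\cF_u)$ be the usual augmentation of their joint filtration. For fixed $t$ and Lipschitz $g$, let $N_i^g(u)$ be the c\`adl\`ag version of $\bE[g(Z_i(t))\mid\cF_u]$. Suppose that, for all $t,g,i,j$,
\begin{equation}\label{meet}
N_i^g(\tau_{ij})=N_j^g(\tau_{ij})\quad\text{almost surely on }\{\tau_{ij}\le t\}.
\end{equation}
Then, given the paths of $Z_1,\dots,Z_m$ up to time $s\le t$, the vector $\XX(t)$ is KM with marginals $P_{s,t}(X_i(s),\cdot)$.
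\end{Lem}

\begin{proof}
Distinct current leaders have not yet met, so they are in their original order, and only consecutive leaders can merge. Hence $\XX(t)$ is ordered.

Fix Lipschitz functions $g_1,\dots,g_k$ and indices $i_1,\dots,i_k$. For a list $\jj=(j_1,\dots,j_k)$ put $D_\jj(u):=\det(N_{j_a}^{g_b}(u))$. This is a bounded martingale: it is zero if an index is repeated, and otherwise it is a signed sum of products of independent martingales. Let $\jj(u):=(\ell_{i_1}(u),\dots,\ell_{i_k}(u))$. This list changes at most $m-1$ times, and an entry can change from $j$ to $j'$ only at time $\tau_{jj'}$. By \eqref{meet}, such a change does not alter the current value of the determinant. Optional stopping between successive changes gives
\[
\bE[D_{\jj(t)}(t)\mid\cF_s]=D_{\jj(s)}(s)=\bE[D_{\jj(s)}(t)\mid\cF_s].
\]
Here $D_{\jj(t)}(t)=\det(g_b(X_{i_a}(t)))$. By independence and the simple Markov property, the conditional expectation of $D_{\jj(s)}(t)$ given the paths up to time $s$ is $\det(P_{s,t}g_b(X_{i_a}(s)))$. Let the $g_b$ range over a countable set of Lipschitz functions that is dense in $C[0,1]$. The case $k=1$ identifies the conditional marginals, and the general case is \eqref{KM}.
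\end{proof}

The next result is \cite[Lemma 3.2]{Lo09}.

\begin{Lem}[Lowther]\label{L:Low}
Let $W$ be a real c\`adl\`ag process that is continuous in probability. Suppose that
\begin{multline*}
\bE[U;W(s)<a,W(t)\in B_2]\;\bE[V;W(s)>a,W(t)\in B_1]\\
\le\bE[U;W(s)<a,W(t)\in B_1]\;\bE[V;W(s)>a,W(t)\in B_2]
\end{multline*}
for all $s<t$, real $a$, bounded open intervals $B_1<B_2$, and non-negative $\sigma(W(u):u\le s)$-measurable $U,V$. If $W'$ is an independent copy of $W$, then for all $s<t$
\[
\bP\{W(s)<W'(s),\ W(t)>W'(t),\ W(u)\ne W'(u)\text{ for }s<u<t\}=0.
\]
\end{Lem}

A Markov process with TP$_2$ kernels satisfies the inequality, by integrating the $2\times2$ minors. Starting it from a mixture of two points, we obtain the consequence we need: independent c\`adl\`ag Markov processes that are continuous in probability and share a TP$_2$ transition function are non-crossing. A process defined on $[0,T]$ is included by holding it constant after time $T$.

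\begin{proof}[Proof of Theorem \ref{Th:iff}]
(i)$\Rightarrow$(ii). Let $Z,Z'$ be independent copies started from $x<x'$. Put $\sigma_k:=\inf\{t:Z'(t)-Z(t)<1/k\}$ and $\sigma:=\lim_k\sigma_k$. Since $Z<Z'$ before $\sigma$, it suffices to show that $Z(\sigma)=Z'(\sigma)$ on $\{\sigma<\infty\}$. If $\sigma_k<\sigma$ for all $k$, then $0<Z'(\sigma_k)-Z(\sigma_k)\le1/k$, and quasi-left-continuity gives the equality. Otherwise $\sigma_k=\sigma$ for large $k$, so that $Z(\sigma-)<Z'(\sigma-)$ and $Z(\sigma)\ge Z'(\sigma)$. Only one copy jumps at $\sigma$. If the last inequality were strict, that copy would jump over the position of the other, contrary to (i).

(ii)$\Rightarrow$(iii) and (v). By the strong Markov property, $N_i^g(\tau)=P_{\tau,t}g(Z_i(\tau))$ on $\{\tau\le t\}$ for every stopping time $\tau$. So \eqref{meet} holds and Lemma \ref{L:KM} applies. Now \eqref{KM2} gives (iii), and Theorem \ref{Th:TP} gives (v) and the final assertion.

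(iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(ii) follows from Lemma \ref{L:Low}. For (v)$\Rightarrow$(vi), write $B\cap E=c_2\setminus c_1$ and let $B'$ be the convex hull of $C_2\setminus C_1$.

(vi)$\Rightarrow$(i). Suppose that (i) fails for a copy $Z$ started at time $s$. By symmetry, assume that the offending jumps are upward. Then there are rationals $a<b$ and points $w,w'\in E$ with $a<w<b<w'$ such that, with positive probability, $Z$ jumps from below $a$ to above $b$.

For each $q\ge s$, take further independent copies $Z',Z''$ started from $w,w'$ at time $q$. By right-continuity there is $\delta_q>0$ such that, with positive probability, $a<Z'<b<Z''$ throughout $[q,q+\delta_q]$. The intervals $J_q:=\,]q,q+\delta_q[$ cover all but countably many points of $[s,\infty[$, because the intervals belonging to uncovered points are disjoint. Countably many of the $J_q$ have the same union as all of them, and $Z$ has no fixed discontinuities. So, for some $q$, the jump occurs in $J_q$ with positive probability. There is then a rational $q'\in J_q$ such that, with positive probability, $Z$ stays below $a$ from time $q'$ until it jumps above $b$ at a later time in $J_q$.

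Now use independence and condition on the three positions at time $q'$. We find $x_1<x_2<x_3$ such that, for independent copies started from these points at time $q'$, there is with positive probability a time $\zeta$ with
\[
Z_1<a<Z_2<b<Z_3\ \text{ on }[q',\zeta[,\qquad
Z_2(\zeta)<b<Z_1(\zeta)\wedge Z_3(\zeta).
\]
On this event $X_i(\zeta)=Z_i(\zeta)$ for each $i$. By right-continuity there is a rational $t$ such that, with positive probability, $]b,1]$ contains $X_1(t)$ and $X_3(t)$ but not $X_2(t)$. No interval contains $x_1$ and $x_3$ but not $x_2$, so (vi) fails.
\end{proof}

It remains to show that the walls are independent until they meet. For this we record the position of a wall by the mass to its left. For a probability measure $\nu$ on $E$, put
\[
F(\nu):=\{\nu(c):c\text{ a cut of }E\},\qquad
\theta_\nu(x):=\nu([-\infty,x[)+\tfrac12\nu(\{x\}).
\]
The set $F(\nu)$ is compact. It is $[0,1]$ with one open interval removed for each atom $x$ of $\nu$, and $\theta_\nu(x)$ is the midpoint of that interval. When $\nu$ charges every point of $E=\bZ$, this is a relabelling of the picture with balls on $\bZ$ and walls on $\bZ+\frac12$. In general,
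\begin{equation}\label{theta}
x\in c\iff\theta_\nu(x)<\nu(c),\qquad\text{provided that }\nu(c)\ne\theta_\nu(x),
\end{equation}
and the proviso is automatic if $x$ is an atom of $\nu$.

\begin{Theo}\label{Th:dual}
Let $Z$ be a skip-free Hunt process on $E$. Fix $T>0$ and any probability measure $\mu$ on $E$, and put $\mu_t:=\mu P_{0,t}$. There is a transition function $(Q_{r,r'})_{0\le r\le r'\le T}$, with state space $F(\mu_{T-r})$ at time $r$, that has the following properties.
\begin{enumerate}[(a)]
\item From each point of $F(\mu_T)$, the associated Markov process has a version that is a c\`adl\`ag martingale and is continuous in probability. Independent copies are non-crossing.
\item Let $c_1\subseteq\dots\subseteq c_n$ be cuts, and let $\YY$ be the coalescing system of independent copies started from the points $\mu_T(c_j)$. Let $\CC$ start from $\cc$ at time $T$ and move backwards with the kernels $\hat P^{(n)}_{s,t}$. Then $\YY$ has the same finite-dimensional distributions as $r\mapsto\bigl(\mu_{T-r}(C_j(T-r))\bigr)_{j\le n}$.
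\item If $\XX$ starts at time $0$ from atoms $x_1\le\dots\le x_m$ of $\mu$, then the arrays
\[
\bigl(1\{X_i(T)\in c_{j+1}\setminus c_j\}\bigr)
\quad\text{and}\quad
\bigl(1\{\theta_\mu(x_i)\in[Y_j(T),Y_{j+1}(T)]\}\bigr)
\]
have the same law.
\end{enumerate}
\end{Theo}

Since $\mu$ is arbitrary, (c) places no restriction on the balls. The use of the mass coordinate is that it makes the dual kernel preserve Lipschitz functions, however irregular $P$ may be.

\begin{Lem}\label{L:mass}
Let $P$ be a TP kernel, and let $\nu,\nu'$ be probability measures with $\nu P\le K\nu'$. There is a TP kernel $Q$ from $F(\nu')$ to $F(\nu)$ such that, if $\CC$ has law $\hat P^{(n)}(\cc,\cdot)$, then $(\nu(C_j))_{j}$ has law $Q^{(n)}((\nu'(c_j))_j,\cdot)$. Moreover, $\Lip(Qf)\le K\Lip(f)$.
\end{Lem}

\begin{proof}
Let $f$ be $1$-Lipschitz on $[0,1]$, and let $\rho$ be the image of $f'(u)\,du$ under the quantile function of $\nu$. Up to a null set, the preimage of a cut $d$ under this function is $]0,\nu(d)[$. Hence $|\rho|\le\nu$ and $f(\nu(d))=f(0)+\rho(d)$. If $C$ has law $\hat P(c,\cdot)$, then \eqref{Sieg} gives
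\begin{equation}\label{rho}
\bE[f(\nu(C))]=f(0)+\rho P(c).
\end{equation}
Any two cuts $c,c'$ are nested, and $|\rho P|\le K\nu'$. So the values of the right side at $c$ and $c'$ differ by at most $K|\nu'(c)-\nu'(c')|$. The law of $\nu(C)$ therefore depends only on $\nu'(c)$, and defines a kernel $Q$ with the stated Lipschitz bound. The vector $(\nu(C_j))_j$ is KM with marginals $Q(\nu'(c_j),\cdot)$. Hence $Q$ is TP by \eqref{KM2}, and Theorem \ref{Th:TP}(a) identifies the law of the vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:dual}]
For $s\le t$, let $Q_{T-t,T-s}$ be the kernel given by Lemma \ref{L:mass} for $P_{s,t}$, with $\nu=\mu_s$, $\nu'=\mu_t$ and $K=1$. These kernels are TP and do not increase Lipschitz constants. They form a transition function by Theorem \ref{Th:TP}(c).

(a) Let $W$ be the Markov process started from $\mu_T(c)$. It is a martingale, by \eqref{Sieg} with $\rho=\mu_s$. The variable $W(T-s)$ has the law of $\mu_s\{x:P_{s,T}(x,c)>U\}$, and so
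\begin{align*}
\bE[W(T-s)^2]
&=\iint P_{s,T}(x,c)\wedge P_{s,T}(x',c)\,\mu_s(dx)\,\mu_s(dx')\\
&=\bE[M(s)\wedge M'(s)].
\end{align*}
Here $M(s):=P_{s,T}(Z(s),c)$, with $Z$ started from $\mu$ at time $0$, and $M'$ is an independent copy of $M$.

Let $(\cG_s)$ be the natural filtration of $Z$. Then $M(s)$ is the conditional probability of $\{Z(T)\in c\}$ given $\cG_s$. It is also the conditional probability given $\cG_{s+}$, by the strong Markov property, and given $\cG_{s-}$ when $s>0$, because $Z(s)=Z(s-)$ almost surely. By martingale convergence, $M$ is continuous in $L^1$. Hence $r\mapsto\bE[W(r)^2]$ is continuous, and the martingale $W$ is continuous in $L^2$. It therefore has a c\`adl\`ag version. Independent copies are non-crossing by Lemma \ref{L:Low}.

(b) We check \eqref{meet} for independent copies $W_1,\dots,W_n$. Almost surely, for all $u<t$, $N_i^g(u)$ is the limit of $Q_{q,t}g(W_i(q))$ as $q$ decreases to $u$ through the rationals. The Lipschitz bound and right-continuity give
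\[
|N_i^g(u)-N_j^g(u)|\le\Lip(g)\,|W_i(u)-W_j(u)|\quad\text{for all }u\le t,
\]
which implies \eqref{meet}. By Lemma \ref{L:KM}, $\YY$ is Markov with kernels $Q^{(n)}_{r,r'}$. By Lemma \ref{L:mass}, so is the image of $\CC$, and the two processes have the same starting point.

(c) By Theorem \ref{Th:iff}, the first array has the law of $(1\{x_i\in C_{j+1}(0)\setminus C_j(0)\})$. Now apply \eqref{theta} and (b).
\end{proof}

In the time-homogeneous case a single coordinate works at all times.

\begin{Theo}\label{Th:Feller}
Let $Z$ be a time-homogeneous skip-free Hunt process on $E$ with semigroup $(P_t)$. Let $\mu$ be a probability measure with full support in $E$, and put $\nu:=\int_0^\infty e^{-s}\mu P_s\,ds$. There is a skip-free Feller process on $F(\nu)$ with the following property. If its coalescing system $\YY$ starts from $(\nu(c_j))_{j\le n}$, where $c_1\subseteq\dots\subseteq c_n$, then the arrays
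\[
\bigl(1\{X_i(t)\in c_{j+1}\setminus c_j\}\bigr)
\quad\text{and}\quad
\bigl(1\{\theta_\nu(x_i)\in[Y_j(t),Y_{j+1}(t)]\}\bigr)
\]
have the same law whenever $\bP\{Y_j(t)=\theta_\nu(x_i)\}=0$ for all $i,j$. For given $t$ and $\cc$, this condition excludes at most countably many points of $E$, none of them an atom of $\nu$.
\end{Theo}

\begin{proof}
We have $\nu P_t\le e^t\nu$. By Lemma \ref{L:mass} and Theorem \ref{Th:TP}(c), there is a semigroup $(Q_t)$ of TP kernels on $F(\nu)$ with $\Lip(Q_tf)\le e^t\Lip(f)$. In particular, it preserves continuous functions.

Take $f$ and $\rho$ as in \eqref{rho}. By right-continuity of paths, $\rho P_t\to\rho$ weakly as $t\downarrow0$. The density of $\rho P_t$ with respect to $\nu$ is bounded by $e^t$, and bounded continuous functions are dense in $L^1(\nu)$. Hence $\rho P_t(c)\to\rho(c)$ for every cut $c$. Thus $Q_tf\to f$ pointwise, and uniformly by equicontinuity. So $(Q_t)$ is a Feller semigroup on a compact set, and defines a Hunt process.

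By Theorem \ref{Th:iff}, this process is skip-free and its coalescing system has kernels $Q_t^{(n)}$. By Lemma \ref{L:mass}, $\YY(t)$ has the law of $(\nu(C_j))_j$, where $\CC$ has law $\hat P_t^{(n)}(\cc,\cdot)$. The duality now follows from Theorem \ref{Th:iff} for $Z$ and \eqref{theta}.

Finally, $\nu$ has full support in $E$ by right-continuity, so $\theta_\nu$ is at most two-to-one. Each $Y_j(t)$ has countably many atoms, and $\theta_\nu(x)\notin F(\nu)$ if $x$ is an atom of $\nu$.
\end{proof}

\begin{Rem}
A continuous strong Markov process is a skip-free Hunt process. So Theorem \ref{Th:dual} applies to diffusions with merely measurable drift $b$ and diffusivity $a$, for which the dual drift $-b+\frac12\partial_xa$ of \cite{Be18} need not be a function. Suppose that $E=\bR$ and that each $\mu_t$ has full support and no atoms. Then $y\mapsto\mu_t(]-\infty,y])$ is a homeomorphism from $\bar\bR$ to $[0,1]$, and part (b) says that the walls $\sup C_j$, in the original coordinate, are independent until they meet. In the other direction, Theorem \ref{Th:iff} shows that no L\'evy process on $E=\bR$ with jumps has a dual.
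\end{Rem}

\begin{Rem}
In discrete time, non-crossing balls need not have walls that are independent until they meet. Let a ball at $x\in\bZ$ move to a uniform point of $\{3x-1,3x,3x+1\}$. Independent balls never meet or cross. The walls at $-\frac12$ and $\frac12$ move to $\frac12$ with probabilities $\frac13$ and $\frac23$ respectively, and otherwise to $-\frac12$. If they were independent, they would cross with probability $\frac19$. Theorem \ref{Th:TP} still applies: it is the KM property that is always inherited by the dual.
\end{Rem}

\section{Coalescing random walk with long jumps and Poisson immigration}\label{poi}

Let $E$ be $\bZ$ or $\bR$, and let $\kappa$ be a probability measure on $E$ for which $P(x,B):=\kappa(B-x)$ is TP. This holds when $\kappa$ is given by a P\'olya frequency sequence or density \cite{Ka68}. Examples are the binomial, Poisson, geometric, exponential, Gaussian, logistic and Gumbel laws. The walk with opposite steps, on $\bZ+\frac12$ or $\bR$ respectively, has a kernel $R$ that is also TP, since reversing the order of both rows and columns preserves minors. Let $\XX$ and $\YY$ be the discrete time chains with kernels $P^{(m)}$ and $R^{(n)}$, started from $x_1\le\dots\le x_m$ and $y_1\le\dots\le y_n$.

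\begin{Cor}\label{C:walk}
For each integer $t\ge0$, the arrays $(1\{X_i(t)\in\,]y_j,y_{j+1}]\})$ and $(1\{x_i\in\,]Y_j(t),Y_{j+1}(t)]\})$ have the same law.
\end{Cor}

\begin{proof}
Put $c(y):=E\,\cap\,]-\infty,y]$. The vector $(c(Y_j(t)))_j$ is KM. If $\eta$ is a sum of $t$ independent steps with law $\kappa$, then $\bP\{x\in c(Y_j(t))\}=\bP\{x\le y_j-\eta\}=P^t(x,c(y_j))$. Now apply Theorem \ref{Th:TP} to $P^t$.
\end{proof}

Take $\kappa$ to be the law at a fixed time of a continuous time nearest neighbour walk, or of Brownian motion, and make one step. In view of Theorem \ref{Th:iff}, this recovers \eqref{EZ} and its Brownian version.

Now let $E=\bR$. At each time $0,1,2,\dots$, add new particles at the points of an independent Poisson process of intensity $\lambda>0$. Given these points, the laws of the finite subsystems, defined as before Proposition \ref{P:times}, are consistent. They therefore define a countable coalescing system. Let $S_t$ be the set of positions at time $t$, including the particles just added.

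\begin{Prop}\label{P:void}
If $\YY$ starts from $y_1<\dots<y_{2n}$, then
\[
\bP\Bigl\{S_t\cap\bigcup_{j=1}^n\,]y_{2j-1},y_{2j}]=\emptyset\Bigr\}
=\bE\Bigl[\exp\Bigl(-\lambda\sum_{k=0}^t\sum_{j=1}^n\bigl(Y_{2j}(k)-Y_{2j-1}(k)\bigr)\Bigr)\Bigr].
\]
\end{Prop}

\begin{proof}
By the proof of Corollary \ref{C:walk}, the cuts $c(Y_j(k))$ move with the kernel $\hat P^{(2n)}$. Condition on the immigrants $(s_i,x_i)$ with $s_i\le t$, apply Proposition \ref{P:times} to the first $m$ of them, and let $m\to\infty$. The left side becomes the probability that no $x_i$ lies in $\bigcup_j\,]Y_{2j-1}(t-s_i),Y_{2j}(t-s_i)]$, with $\YY$ independent of the immigrants. Conditioning on $\YY$ gives the right side.
\end{proof}

For Brownian motion, Evans and Zhou expressed the limiting probability of an empty interval through the Airy function. For exponential steps its place is taken by the Bessel function $J_\alpha$.

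\begin{Prop}
Let $\kappa$ be the exponential law with mean one. For $a<b$, with $d:=b-a$ and $\alpha:=2/\lambda$,
\[
\lim_{t\to\infty}\bP\{S_t\,\cap\,]a,b]=\emptyset\}
=e^{-\lambda d}\,\frac{J_\alpha(\alpha e^{-\lambda d/2})}{J_\alpha(\alpha)}.
\]
\end{Prop}

\begin{proof}
Let $G(k):=Y_2(k)-Y_1(k)$, with $G(0)=d$. By Proposition \ref{P:void}, the limit is $u(d):=\bE[\exp(-\lambda\sum_{k\ge0}G(k))]$. The difference of two independent steps has density $\frac12e^{-|z|}$. So, by \eqref{KM2}, $G(1)$ has density $\frac12(e^{-|z-d|}-e^{-z-d})$ on $]0,\infty[$, and the remaining mass $e^{-d}$ is at the absorbing state $0$. Hence $u(d)=e^{-\lambda d}v(d)$, where
\[
v(d)=e^{-d}+\frac12\int_0^\infty\bigl(e^{-|z-d|}-e^{-z-d}\bigr)u(z)\,dz.
\]
It follows that $v$ is bounded and continuous with $v(0+)=1$, and then that $v''=v-u=(1-e^{-\lambda d})v$. In the variable $w=\alpha e^{-\lambda d/2}$ this is Bessel's equation of order $\alpha$. Its solutions that stay bounded as $w\downarrow0$ are the multiples of $J_\alpha$, and $v(0+)=1$ fixes the multiple.
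\end{proof}

\end{document}
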